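# A short proof of the existence of Fisher–KPP transition fronts in time-dependent and random media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salako and Shen proved that $u_t=u_{xx}+a(t)u(1-u)$ has a transition front of least mean speed $c$ if and only if $c\ge2\sqrt{\underline a}$, and that the same holds for random fronts when $a$ is stationary ergodic. We give a short, self-contained proof by the maximum principle, using no spreading theorem and no zero-number theory. We also reprove their results on stability and average speed, and answer their two questions about average speeds.

## 1. Results

Let $a:\mathbb R\to[0,\infty)$ be locally Hölder continuous, and consider
$$Nu:=u_t-u_{xx}-a(t)u(1-u)=0,\qquad x\in\mathbb R. \tag{1}$$
Put
$$A(s,t)=\int_s^ta,\qquad \underline a=\liminf_{t-s\to\infty}\frac{A(s,t)}{t-s},\qquad \overline a=\limsup_{t-s\to\infty}\frac{A(s,t)}{t-s}.$$
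**We assume throughout that $0<\underline a<\infty$.**

A *(transition) front* with *position* $C$ is a solution $0<u<1$, defined for all $t\in\mathbb R$, such that $u(t,x+C(t))$ tends to $1$ as $x\to-\infty$ and to $0$ as $x\to+\infty$, uniformly in $t$. It is *monotone* if $u_x<0$. Its *least mean speed* is
$$\liminf_{t-s\to\infty}\frac{C(t)-C(s)}{t-s}.$$
Two positions of the same front differ by a bounded function.

In the *random setting* the coefficient is $a(\theta_t\omega)$, where $(\theta_t)$ is an ergodic measure-preserving flow on $(\Omega,\mathcal F,\mathbb P)$, $a$ is measurable, and $0<\underline a\le\overline a<\infty$ almost surely. By ergodicity and Birkhoff's theorem, there is an invariant set $\Omega_0$ of full measure on which $\underline a$ and $\overline a$ are constant and $A(0,t)/t\to\hat a:=\mathbb Ea$ as $t\to\pm\infty$.

A *random front* is a function $U(x-C(t,\omega),\theta_t\omega)$, with $U$ and $C$ measurable in $\omega$, which is almost surely a front with position $C$. Its *average speed* is $\lim_{t\to\infty}C(t,\omega)/t$.

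**Theorem 1.**

1. For $0<\mu<\sqrt{\underline a}$ there is a monotone front $u^\mu$ with position
$$C_\mu(t)=\mu t+A(0,t)/\mu,$$
and $e^{\mu x}u^\mu(t,x+C_\mu(t))\to1$ as $x\to+\infty$, uniformly in $t$. Its least mean speed is $\mu+\underline a/\mu$, which ranges over $(2\sqrt{\underline a},\infty)$.
2. There is a monotone front with least mean speed $2\sqrt{\underline a}$.
3. No front has least mean speed less than $2\sqrt{\underline a}$.
4. In the random setting, the fronts of parts 1 and 2, constructed for each $\omega\in\Omega_0$, form random fronts. Those of part 1 have average speed $\mu+\hat a/\mu>2\sqrt{\hat a}$.

This contains the main theorem of Salako and Shen [12, Theorem 3.2] and its deterministic version [12, Theorem 5.1]. The next two theorems contain their other main results [12, Theorems 4.1, 5.2 and 3.1].

**Theorem 2.** Let $0<\mu<\sqrt{\underline a}$. Let $v$ solve (1) for $t>0$ with bounded continuous initial datum $v_0$. Suppose that $\inf_{x\le x_0}v_0(x)>0$ for every $x_0$, and that $v_0(x)/u^\mu(0,x)\to1$ as $x\to+\infty$. Then
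$$\|v(t,\cdot)/u^\mu(t,\cdot)-1\|_\infty\to0\qquad(t\to\infty).$$

**Theorem 3.** In the random setting:

1. Every random front has an almost surely constant average speed $\hat c\ge2\sqrt{\hat a}$.
2. Every $\hat c\ge2\sqrt{\hat a}$ is the average speed of a monotone random front. The critical front constructed in [12] has average speed $2\sqrt{\hat a}$.

### Previous work

The constant-coefficient case goes back to Fisher [4] and to Kolmogorov, Petrovskii and Piskunov [7]. Shen [14] treated uniquely ergodic coefficients.

For coefficients bounded between positive constants, and general KPP nonlinearities, Nadin and Rossi [9] constructed deterministic and random fronts with positions $C_\mu$ and proved nonexistence below $2\sqrt{\underline a}$. They left the critical speed open. Shen [15] proved stability of the noncritical fronts.

Salako and Shen [12] replaced the pointwise bounds by $a>0$ and $0<\underline a\le\overline a<\infty$, and obtained the critical front. I know of no simpler proof of their theorem in the literature. Their scheme has since been adapted to lattice and nonlocal equations [1, 16].

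### What is new

The proof in [12] depends on results from [11] and [13]. We replace its main ingredients as follows.

| Task | In [12] | Here |
|---|---|---|
| Lower barrier | Variational formula for $\underline a$ and a truncated, piecewise $C^1$ subsolution [11] | One global formula and the identity (4) |
| Uniform limit at $-\infty$ | A separate lemma from [11] | The explicit bound (6) |
| Nonexistence | Spreading theorem [11] | One comparison, (7) |
| Critical front | Step initial data and two intersection lemmas from [13] | A monotone limit of the profiles already built, using the weak maximum principle |
| Stability | Tail lemma and an iteration in the part metric | One linear barrier, (10) |

Theorem 3(2) answers both questions in [12, Remark 3.1]. The deterministic statements also no longer require $\overline a<\infty$ or strict positivity of $a$.

Several ideas are borrowed. The limit from the data $\min(1,\phi)$ and the factor $2$ in Lemma 5 are as in [12]. Our barrier has the shape of the generalized logistic curve [10], and the sine subsolution is classical. Comparison of steepness comes from [7]; see also [2, 8, 13]. The statement of Lemma 4 is classical, and its two-variable proof is in the spirit of the non-crossing arguments of [3, 6].

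## 2. Tools

Besides well-posedness of the Cauchy problem, we use three textbook facts (see [5]).

**Weak maximum principle.** Let $D$ be the line or a half-plane. Let $z$ be continuous and bounded above on $[s,T]\times\overline D$, with $z\le0$ on the parabolic boundary. Suppose that, wherever $z>0$, it is $C^{1,2}$ and satisfies $z_t\le\Delta z+K(|\nabla z|+z)$. Then $z\le0$.

This gives comparison between bounded nonnegative subsolutions and nonnegative supersolutions of (1). The subsolution inequality need only hold where the subsolution is positive. If $u$ is a solution, then $\kappa u$ is a supersolution for $\kappa\ge1$ and a subsolution for $0<\kappa\le1$.

**Strong maximum principle.** A nonconstant entire solution with values in $[0,1]$ has values in $(0,1)$. A front that is nonincreasing in $x$ has $u_x<0$.

**Interior estimates.** Solutions with values in $[0,1]$ are precompact in $C^{1,2}_{\rm loc}$.

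One auxiliary function handles the time dependence. For $\lambda>0$ and $0<\varepsilon\le1$, set
$$E(s,t)=e^{-\varepsilon\int_s^t(a-\lambda)},\qquad b(t)=1+\varepsilon\lambda\int_{-\infty}^tE(s,t)\,ds. \tag{2}$$
If $\lambda<\underline a$, then $E(s,t)\le Ke^{-\gamma(t-s)}$ for all $s\le t$ and some $K,\gamma>0$, so $b$ is bounded. Whenever $b$ is finite,
$$b\ge1,\qquad b'=\varepsilon\big[(\lambda-a)b+a\big]. \tag{3}$$

## 3. Proof of Theorem 1

### 3.1. Speeds above $2\sqrt{\underline a}$

Choose $\varepsilon\in(0,1]$ with $\lambda:=(1+\varepsilon)\mu^2<\underline a$, and take $b$ from (2).

**Step 1: barriers.** The function $\phi=e^{-\mu(x-C_\mu(t))}$ solves $\phi_t=\phi_{xx}+a\phi$, so it is a supersolution. Put
$$w=(\phi^{-\varepsilon}+b)^{-1/\varepsilon},\qquad \sigma=bw^\varepsilon.$$
Then $0<w\le\min(1,\phi)$. Using (3), we find
$$\frac{w_x}w=-\mu(1-\sigma),\qquad \frac{w_{xx}}w=(1-\sigma)(\mu^2-\lambda\sigma),\qquad \frac{w_t}w=\mu^2(1-\sigma)-\lambda\sigma+a(1-w^\varepsilon).$$
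Hence
$$Nw=-w\big[\lambda\sigma^2+a(w^\varepsilon-w)\big]\le0. \tag{4}$$

**Step 2: the solution.** Let $u^\mu_s$ solve (1) for $t>s$ with datum $\min(1,\phi(s,\cdot))$. By comparison, it is nonincreasing in $x$ and lies between $w$ and $\min(1,\phi)$. In particular, for $s'<s$ we have $u^\mu_{s'}\le u^\mu_s$ at time $s$, and hence afterwards. So
$$u=u^\mu:=\lim_{s\to-\infty}u^\mu_s$$
exists. It is an entire solution, nonincreasing in $x$, with $w\le u\le\min(1,\phi)$. Thus
$$\big(1+b(t)e^{-\varepsilon\mu x}\big)^{-1/\varepsilon}\le e^{\mu x}u(t,x+C_\mu(t))\le1. \tag{5}$$
Since $b$ is bounded, this gives the required behaviour at $+\infty$.

**Step 3: the limit at $-\infty$.** With $M=(1+\sup b)^{1/\varepsilon}$, we have $1/u\le1/w\le M(1+1/\phi)$. Fix $s$ and set
$$H(t,x)=Me^{-A(s,t)}\Big(1+\frac{e^{\mu^2(t-s)}}{\phi(s,x)}\Big).$$
Since $H_t=H_{xx}-aH$,
$$N\Big(\frac1{1+H}\Big)=-\frac{2H_x^2}{(1+H)^3}\le0.$$
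The inequality $u\ge1/(1+H)$ holds at time $s$, hence for all $t\ge s$, and it implies $1-u\le H$. Taking $s=t-T$, we obtain
$$1-u(t,x+C_\mu(t))\le M\big(e^{-A(t-T,t)}+e^{\mu x+2\mu^2T}\big)\qquad(T>0). \tag{6}$$
Let $x\to-\infty$ and then $T\to\infty$. Since $\underline a>0$, the left side tends to $0$ uniformly in $t$. By the strong maximum principle, $u$ is a monotone front. This proves part 1.

### 3.2. No speed below $2\sqrt{\underline a}$

Let $u$ be any front, with position $C$, and let $0<c<2\sqrt{\underline a}$. Choose $k>0$ with $\lambda:=c^2/4+k^2<\underline a$, and take $b$ from (2) with $\varepsilon=1$.

Let $\psi(x)=e^{-cx/2}\sin kx$ on $[0,\pi/k]$, and $\psi=0$ elsewhere. Where $\psi>0$ we have $\psi''+c\psi'=-\lambda\psi$. By (3), the function $v=\psi(x-c(t-s))/(2b(t))$ therefore satisfies
$$Nv=av(v-1/b)\le0\quad\text{where }v>0.$$
Choose $R$, independent of $s$, such that $u(s,C(s)-R+x)\ge1/2$ for $x\le\pi/k$. Since $v\le1/2$, comparison gives
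$$u(t,C(s)-R+x)\ge\frac{\psi(x-c(t-s))}{2b(t)}\qquad(t\ge s). \tag{7}$$
At $x=c(t-s)+\pi/(2k)$, the right side is bounded below by a positive constant. The uniform limit of $u$ at $+\infty$ then forces
$$C(t)-C(s)\ge c(t-s)-K\qquad(t\ge s), \tag{8}$$
with $K$ independent of $s$ and $t$. This proves part 3.

### 3.3. The critical speed

For functions $p,q$ on $\mathbb R$, write $p\succeq q$ ("$p$ is steeper than $q$") if there are no $h\in\mathbb R$ and $x<y$ with
$$p(x)<q(x+h)\quad\text{and}\quad p(y)>q(y+h).$$
This relation is preserved by translating either function and by pointwise limits. For entire solutions, $u\succeq v$ means that it holds at every time.

**Lemma 4.** Let $u,v$ be solutions with values in $[0,1]$, continuous for $t\ge s$. If $u(s,\cdot)\succeq v(s,\cdot)$, then $u(t,\cdot)\succeq v(t,\cdot)$ for all $t\ge s$.

*Proof.* Fix $h$. The difference $z(t,x)=u(t,x)-v(t,x+h)$ solves $z_t=z_{xx}+m(t,x)z$ with $m\le a$. On the half-plane $x\le y$, consider
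$$Z(t,x,y)=z^-(t,x)\,z^+(t,y),\qquad z^\pm=\max(\pm z,0).$$
This function is bounded and continuous, and it vanishes for $t=s$ and for $x=y$. Near a point where it is positive it equals $-z(t,x)z(t,y)$, so there
$$Z_t=\Delta Z+\big(m(t,x)+m(t,y)\big)Z\le\Delta Z+2aZ.$$
By the weak maximum principle, $Z\equiv0$. ∎

Let $g_\mu(x)=\min(1,e^{-\mu x})$. Then $g_\nu\succeq g_\mu$ for $\nu\ge\mu$. Indeed, if $g_\nu(x)<g_\mu(x+h)$, then $x>0$, and for $y>x$,
$$g_\nu(y)=e^{-\nu(y-x)}g_\nu(x)<e^{-\mu(y-x)}g_\mu(x+h)\le g_\mu(y+h).$$
The initial datum of $u_s^\mu$ is a translate of $g_\mu$. Applying Lemma 4 and letting $s\to-\infty$, we get
$$u^\nu\succeq u^\mu\qquad(\nu\ge\mu). \tag{9}$$

For a solution $u$ that takes the value $1/2$ at each time, choose $X_u(t)$ with $u(t,X_u(t))=1/2$, and put
$$P_u(t,x)=u(t,x+X_u(t)).$$
For a monotone front, $X_u$ is unique and is a position. The next lemma says that a steeper solution is narrower and no faster.

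**Lemma 5.** Let $v$ be a monotone front. Let $0<u<1$ be an entire solution, nonincreasing in $x$, that takes the value $1/2$ at each time. If $u\succeq v$, then
$$P_u\ge P_v\ \text{ for }x\le0,\qquad P_u\le P_v\ \text{ for }x\ge0,$$
so $u$ is a monotone front. Moreover, with $K_v$ depending only on $v$,
$$X_u(t)-X_u(s)\le X_v(t)-X_v(s)+K_v\qquad(t\ge s).$$

*Proof.* For $h>0$ we have $P_v(t,h)<P_u(t,0)<P_v(t,-h)$. Steepness gives $P_u(t,x)\ge P_v(t,x+h)$ for $x<0$, and $P_u(t,x)\le P_v(t,x-h)$ for $x>0$. Let $h\to0$ to get the first claim.

Since $P_v\ge1/2$ for $x\le0$, it follows that $P_u\le2P_v$ everywhere. As $2v$ is a supersolution,
$$u(t,x+X_u(s))\le2v(t,x+X_v(s))\qquad(t\ge s).$$
At $x=X_u(t)-X_u(s)$ this reads
$$\tfrac14\le P_v\big(t,\,[X_u(t)-X_u(s)]-[X_v(t)-X_v(s)]\big).$$
The uniform limit of $P_v$ at $+\infty$ gives the second claim. ∎

**Lemma 6.** Let $u_n$ be monotone fronts with $u_n\succeq u_m$ for $n\ge m$. Write $P_n=P_{u_n}$ and $X_n=X_{u_n}$, and translate so that $X_n(0)=0$. Then there is a monotone front $u$ such that $P_n\to P_u$ and $X_n\to X_u$ pointwise, and $u\succeq u_m$ for every $m$.

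*Proof.* By Lemma 5, $P_n(t,x)$ is nondecreasing in $n$ for $x\le0$ and nonincreasing in $n$ for $x\ge0$. So it has a limit $P(t,x)$. The limits of $P_n$ and $P$ at $x=\pm\infty$ are uniform in $n$ and $t$, being controlled by those of $P_1$.

Let $u$ be a locally uniform limit of a subsequence of $(u_n)$. It is an entire solution with $u(0,\cdot)=P(0,\cdot)$, so $0<u<1$. Fix $t$. Along the subsequence,
$$P_n(t,-X_n(t))=u_n(t,0)\to u(t,0)\in(0,1),$$
so $X_n(t)$ is bounded. Any limit point $X(t)$ satisfies $u(t,\cdot+X(t))=P(t,\cdot)$. Hence $u$ is a monotone front, $X=X_u$ and $P=P_u$. Steepness passes to the limit.

Finally, any two such limits are translates of each other at each time $s\le0$. By uniqueness for the Cauchy problem, the same translation relates them for all $t\ge s$. At $t=0$ it must be zero. So the limits coincide, and the whole sequence converges. ∎

By (9), Lemma 6 applies to $u^{\mu_n}$ with $\mu_n\uparrow\sqrt{\underline a}$. By Lemma 5, the limiting front has least mean speed at most $\mu_m+\underline a/\mu_m$ for every $m$, hence at most $2\sqrt{\underline a}$. Part 3 gives equality. This proves part 2.

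### 3.4. The random setting

Solutions of the Cauchy problem depend continuously on the coefficient and the datum, by Gronwall's inequality. So $u_s^\mu(t,x;\omega)$ is measurable in $\omega$, and so is its limit $u^\mu$. The functions $X_{u^\mu}$ and $P_{u^\mu}$ are then measurable, because
$$\{X_{u^\mu}(t)>x\}=\{u^\mu(t,x)>1/2\}.$$

Uniqueness for the Cauchy problem gives, for $s<0$,
$$u^\mu_{s+t}(t,x+C_\mu(t,\omega);\omega)=u^\mu_s(0,x;\theta_t\omega).$$
Letting $s\to-\infty$ shows that $u^\mu$ is a random front with position $C_\mu$ and profile $U^\mu(x,\omega)=u^\mu(0,x;\omega)$. Its average speed is read off from $C_\mu$.

In particular, $P_{u^\mu}(t,x;\omega)=P_{u^\mu}(0,x;\theta_t\omega)$. This identity and measurability pass to the pointwise limits in Lemma 6, so the critical front is a random front too. Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

Write $u=u^\mu$, take $\varepsilon$ and $\lambda$ as in §3.1, and take $E$ from (2). For $h>0$ we have $g_\mu(x-h)\le e^{\mu h}g_\mu(x)$. By comparison, this inequality passes to $u_s^\mu$, and hence to $u$. Therefore $|u_x|\le\mu u$.

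Let $r=v/u$. Both $r$ and $1/r$ are bounded at $t=0$. They remain bounded, by comparison of $v$ with multiples of $u$. Consider the operator
$$L=\partial_t-\partial_{xx}-2\frac{u_x}u\,\partial_x+au,$$
whose drift is bounded. Direct computation gives
$$L(r-1)=-au(r-1)^2\le0,\qquad L(1/r-1)=-2r_x^2/r^3\le0,$$
and
$$Lu^\varepsilon=u^\varepsilon\Big[\varepsilon a+(1-\varepsilon)au-\varepsilon(1+\varepsilon)\frac{u_x^2}{u^2}\Big]\ge\varepsilon(a-\lambda)u^\varepsilon.$$
Thus $L\big(\delta+KE(0,t)u^\varepsilon\big)\ge0$ for all constants $\delta,K\ge0$.

Given $\delta>0$, the hypotheses allow us to choose $K$ so that
$$\max(r,1/r)-1\le\delta+KE(0,t)u^\varepsilon \tag{10}$$
holds at $t=0$. The maximum principle, applied separately to $r-1$ and $1/r-1$, gives (10) for all $t\ge0$. Let $t\to\infty$ and then $\delta\to0$. ∎

If $e^{\mu x}v_0(x)=1+O(e^{-\varepsilon\mu x})$ as $x\to+\infty$, then (5) allows $\delta=0$, and the convergence is exponential.

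## 5. Proof of Theorem 3

For $\lambda<\hat a$, the function $b$ in (2) is still finite on $\Omega_0$, though it may be unbounded. It satisfies $b(t,\omega)=b(0,\theta_t\omega)$.

### Part 1

Translate the random front $u$ so that $C(0,\omega)=0$. A profile with limits $1$ and $0$ has no nonzero period. So uniqueness for the Cauchy problem gives, for each $s$ and almost every $\omega$,
$$C(s+t,\omega)=C(s,\omega)+C(t,\theta_s\omega)\qquad(t\ge0). \tag{11}$$

We claim that, almost surely,
$$\sup_{0\le t-s\le1}|C(t)-C(s)|<\infty. \tag{12}$$
The lower bound on $C(t)-C(s)$ is (8). For the upper bound, use $\overline a<\infty$ to choose $\delta>0$ with $\delta e^{A(s,s+1)}\le1/4$ for all $s$. Choose $R$ such that $u(s,C(s)+R+x)\le\delta$ for all $x\ge0$ and all $s$. Comparison with a solution of the linearized equation gives
$$u(t,C(s)+R+x)\le e^{A(s,t)}(\delta+e^{t-s-x}).$$
For $0\le t-s\le1$ and $x=1-\log\delta$, the right side is at most $1/2$. The uniform limit of $u$ at $-\infty$ now bounds $C(t)-C(s)$ from above, proving (12).

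By (11) and (12), the function $C(1,\cdot)$ is bounded along almost every orbit of $\theta_1$. Birkhoff's theorem, applied to its truncations, shows that $C(n)/n$ converges almost surely. By (12), so does $C(t)/t$. By (11) and ergodicity, the limit is a constant $\hat c$.

Let $0<c<2\sqrt{\hat a}$. Inequality (7) holds with $\lambda=c^2/4+k^2<\hat a$, since its proof needs only (3). By Poincaré recurrence, $b(t,\omega)$ is almost surely bounded along some sequence $t\to\infty$. Along that sequence, (7) with $s=0$ gives $C(t)\ge ct-K(\omega)$. Hence $\hat c\ge2\sqrt{\hat a}$.

### Part 2

Let $0<\mu<\sqrt{\hat a}$, and choose $\varepsilon\in(0,1]$ with $\lambda=(1+\varepsilon)\mu^2<\hat a$. The construction in Steps 1 and 2 of §3.1 needs only that $b$ is finite. It gives an entire solution $0<u^\mu<1$, nonincreasing in $x$, with $u^\mu\le\phi$. Relation (9) holds as before.

Fix $0<\nu<\min(\mu,\sqrt{\underline a})$. Given $t$, choose $h$ with $u^\mu(t,0)>u^\nu(t,h)$. Since $u^\mu\succeq u^\nu$, we have $u^\mu(t,x)\ge u^\nu(t,x+h)$ for $x<0$. So $u^\mu(t,-\infty)=1$, and Lemma 5 shows that $u^\mu$ is a monotone front.

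As in §3.4, it is a random front, now with profile $P_{u^\mu}(0,\cdot\,;\omega)$ and position
$$X_{u^\mu}(t,\omega)=C_\mu(t,\omega)+X_{u^\mu}(0,\theta_t\omega).$$
The law of the last term does not depend on $t$, so that term divided by $t$ tends to $0$ in probability. The average speed exists by part 1, and therefore equals $\mu+\hat a/\mu$. This gives every value in $(2\sqrt{\hat a},\infty)$.

By Lemma 5 and part 1, a monotone random front that is steeper than all these $u^\mu$ has average speed exactly $2\sqrt{\hat a}$. Lemma 6 with $\mu_n\uparrow\sqrt{\hat a}$, together with §3.4, provides such a front.

Finally, consider the critical front of [12]. By its definition, its profile at time $t$ is a pointwise limit, as $s\to-\infty$, of translates of the solution with datum $\mathbf 1_{\{x\le0\}}$ at time $s$. That solution is the pointwise limit, as $\nu\to\infty$, of the solutions with data $g_\nu$ at time $s$, by Duhamel's formula and uniqueness. By Lemma 4 it is steeper than $u_s^\mu$. So the critical front of [12] is steeper than every $u^\mu$, and its average speed is $2\sqrt{\hat a}$. ∎

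## References

1. F. Cao, L. Gao, *Transition fronts of KPP-type lattice random equations*, arXiv:1902.07005.
2. A. Ducrot, T. Giletti, H. Matano, *Existence and convergence to a propagating terrace in one-dimensional reaction-diffusion equations*, Trans. Amer. Math. Soc. 366 (2014).
3. S. N. Evans, R. J. Williams, *Transition operators of diffusions reduce zero-crossing*, Trans. Amer. Math. Soc. 351 (1999).
4. R. A. Fisher, *The wave of advance of advantageous genes*, Ann. Eugenics 7 (1937).
5. A. Friedman, *Partial Differential Equations of Parabolic Type*, Prentice-Hall, 1964.
6. S. Karlin, J. McGregor, *Coincidence probabilities*, Pacific J. Math. 9 (1959).
7. A. Kolmogorov, I. Petrovskii, N. Piskunov, *Étude de l'équation de la diffusion avec croissance de la quantité de matière et son application à un problème biologique*, Bull. Univ. État Moscou A 1 (1937).
8. G. Nadin, *Critical travelling waves for general heterogeneous one-dimensional reaction-diffusion equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015).
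9. G. Nadin, L. Rossi, *Propagation phenomena for time heterogeneous KPP reaction-diffusion equations*, J. Math. Pures Appl. 98 (2012); arXiv:1104.3686.
10. F. J. Richards, *A flexible growth function for empirical use*, J. Exp. Bot. 10 (1959).
11. R. B. Salako, W. Shen, *Long time behavior of random and nonautonomous Fisher-KPP equations. Part I. Stability of equilibria and spreading speeds*, arXiv:1806.01354.
12. R. B. Salako, W. Shen, *Long time behavior of random and nonautonomous Fisher-KPP equations. Part II. Transition fronts*, arXiv:1806.03508.
13. W. Shen, *Traveling waves in diffusive random media*, J. Dynam. Differential Equations 16 (2004).
14. W. Shen, *Existence, uniqueness, and stability of generalized traveling waves in time dependent monostable equations*, J. Dynam. Differential Equations 23 (2011).
15. W. Shen, *Stability of transition waves and positive entire solutions of Fisher-KPP equations with time and space dependence*, Nonlinearity 30 (2017); arXiv:1609.04475.
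16. M. Zhao, R. Yuan, *Existence and stability of random transition waves for nonautonomous Fisher-KPP equations with nonlocal diffusion*, arXiv:2305.19762.
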